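\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,8in},centering]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title[The flatness of Riemann's functions]{An elementary computation of the flatness of Riemann's non-differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The intermittency of a signal can be measured by the flatness of its increments or by the flatness of its high-pass filters. Eceizabarrena and Vila\c ca Da Rocha estimated both for the generalized Riemann functions $\sum n^{-2s}e^{2\pi i n^2x}$, and found that whether they agree depends on the regularity $s$. We give a short and self-contained proof of their result in the whole range of parameters. It uses the Fej\'er kernel, summation by parts and the factorization of $a^2-c^2=d^2-b^2$. It needs no Littlewood-Paley theory, Fourier multipliers or Gauss sums, and it does not assume Zalcwasser's theorem. It also gives the exact order of the flatness at the critical exponents, where the original bounds differ by powers of a logarithm.
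\end{abstract}

\maketitle

\section{Introduction}

A turbulent flow is called intermittent when its activity at small scales comes in rare and strong bursts, in contrast with the self-similar picture of Kolmogorov's theory. The usual indicator is the flatness, the fourth moment of the small-scale part of the velocity divided by the square of its second moment. That part can be isolated by taking increments, which leads to structure functions, or by removing the low frequencies with a high-pass filter \cite[Chapter 8]{Frisch}.

To compare these two options rigorously, Eceizabarrena and Vila\c ca Da Rocha \cite{EV} tested them on the functions
\begin{equation}\label{Rs}
R_s(x)=\sum_{n=1}^\infty \frac{e^{2\pi i n^2x}}{n^{2s}} .
\end{equation}
The case $s=1$ is Riemann's non-differentiable function, which is linked to fluids by the multifractal formalism \cite{Jaffard} and by polygonal vortex filaments \cite{HV}. Its fourth-order flatness had been shown in \cite{BEV} to grow logarithmically in both senses. The main result of \cite{EV}, stated there as Theorems 1 and 2, covers all $s$ and all orders $p\ge 2$. It shows that the two notions agree when $s<5/4$ and can disagree for smoother functions. High-pass filters of another generalization of $R_1$ were later studied in \cite{BENV}.

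The proof in \cite{EV} starts from two substantial results, the Littlewood-Paley theorem and Zalcwasser's two-sided estimate \cite{Zalcwasser} for the $L^p$ norms of
\[
K_N(x)=\sum_{n=1}^N e^{2\pi i n^2x},
\]
and it continues with multiplier estimates and a long analysis of cases. Here we prove the theorem from first principles. The main point is that only an \emph{upper} bound for $K_N$ is needed, and that this bound has a one-page proof. The lower bounds come directly from the positivity of the first Fourier coefficients, in the same way for filters and for increments.

\section{Results and discussion}

\subsection{The analytical setting}

Let $\T=\R/\Z$. The high-pass filters and the structure functions of a function $f$ on $\T$ are
\[
f_{\ge N}(x)=\sum_{|k|\ge N}\widehat f(k)\,e^{2\pi i kx},
\qquad
S_{f,p}(\ell)=\int_\T|f(x+\ell)-f(x)|^p\,dx .
\]

\begin{defn}[\cite{EV}]
The $p$-flatnesses of $f$ in the sense of high-pass filters and of structure functions are, respectively,
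\[
F_{f,p}(N)=\frac{\|f_{\ge N}\|_p^p}{\|f_{\ge N}\|_2^p},
\qquad
G_{f,p}(\ell)=\frac{S_{f,p}(\ell)}{S_{f,2}(\ell)^{p/2}} .
\]
\end{defn}

\subsection{Results}

For $0<p<\infty$ put
\[
s_p^\star=\max\Big\{\frac14,\ \frac12-\frac1p\Big\}.
\]
We will see that the series \eqref{Rs} converges in $L^p(\T)$ when $s>s_p^\star$.

\begin{thmA}\label{ThmF}
Let $0<p<\infty$ and $s>s_p^\star$. As $N\to\infty$,
\[
F_{R_s,p}(N)\simeq
\begin{cases}
1, & p<4,\\
\log N, & p=4,\\
N^{p/4-1}, & p>4.
\end{cases}
\]
\end{thmA}

\begin{thmA}\label{ThmG}
Let $0<p<\infty$ and $s>s_p^\star$. The following hold as $\ell\to0^+$.
\begin{itemize}
\item If $s<5/4$,
\[
G_{R_s,p}(\ell)\simeq
\begin{cases}
1, & p<4,\\
\log(\ell^{-1}), & p=4,\\
\ell^{-(p/4-1)}, & p>4.
\end{cases}
\]
\item If $s=5/4$,
\[
G_{R_s,p}(\ell)\simeq
\begin{cases}
1, & p\le4,\\
\ell^{-(p/4-1)}\,(\log(\ell^{-1}))^{-p/2}, & p>4.
\end{cases}
\]
\item If $5/4<s<3/2$,
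\[
G_{R_s,p}(\ell)\simeq
\begin{cases}
1, & p<2/(3-2s),\\
\log(\ell^{-1}), & p=2/(3-2s),\\
\ell^{-(3p/2-1-ps)}, & p>2/(3-2s).
\end{cases}
\]
\item If $s\ge3/2$, then $G_{R_s,p}(\ell)\simeq1$.
\end{itemize}
\end{thmA}

These contain Theorems 1 and 2 of \cite{EV} and are sharper in two places. For $s=5/4$ and $p=4$, the bounds in \cite{EV} are $1\lesssim G_{R_s,4}(\ell)\lesssim\log(\ell^{-1})$. For $5/4<s<3/2$ and $p=2/(3-2s)$, they are $1\lesssim G_{R_s,p}(\ell)\lesssim(\log(\ell^{-1}))^{p/2}$. The $L^4$ inequality behind the first improvement is due to Vasilyev \cite[Theorem 3]{Vasilyev}, who used it to answer \cite[Conjecture 4.5]{EV}. We include a short proof of it in Proposition~\ref{PropCritical}. We have not found the second improvement in the literature.

\subsection{Discussion of the proof}

The argument differs from that of \cite{EV} in four ways.
\begin{itemize}
\item The weight $n^{-2s}$ is removed by summation by parts. This replaces the multiplier estimates of \cite[Section 3]{EV}.
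\item Increments of the low frequencies are bounded by $\|g(\cdot+\ell)-g\|_p\le\ell\,\|g'\|_p$. This replaces the Taylor expansion of $\sin(\pi n^2\ell)$ and the control of the infinitely many multipliers it produces.
\item One positivity principle, Proposition~\ref{PropLower}, bounds from below both filters and increments for every real $p\ge2$. This replaces the use of square functions, the separate study of even $p$, and the interpolation between even exponents.
\item The case analysis for structure functions reduces to the sign of $s-1-s_p^\star$.
\end{itemize}

Several ingredients are borrowed. From \cite{BEV,EV} we keep the splitting of the increments at frequency $1/\ell$, and the use of positive coefficients in Parseval's identity to bound the fourth moment from below. The bound for $K_N$ that we reprove is Zalcwasser's. Our proof of it combines the classical Weyl--van der Corput and large sieve arguments with a dyadic decomposition of the sharp cutoff, an idea used for theta sums by Cellarosi and Marklof \cite[Section 3.1]{CM}. The passage from $K_N$ to monotone coefficients has a precedent for $p<4$ in a theorem of C\'ordoba, see \cite[Section 2]{CG}. The parametrization of $a^2+b^2=c^2+d^2$ is classical; it appears for instance in \cite[Lemma 2.3]{Demeter}. For $p>4$, we test against Fej\'er kernels as in Nikolskii's inequality, and in the critical case we split the sum according to the height as in Marcinkiewicz interpolation. None of the results of these works is assumed.

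\subsection{Structure of the article}

\begin{itemize}
\item Section~\ref{SecAux} proves the upper bound for $K_N$. A reader who accepts Zalcwasser's theorem, as \cite{EV} does, can skip it.
\item Section~\ref{SecLp} gives upper and lower bounds for sums with coefficients.
\item Sections~\ref{SecHP} and \ref{SecSF} deduce Theorems~\ref{ThmF} and \ref{ThmG}, respectively.
\end{itemize}

\subsection{Notation}

\begin{itemize}
\item $A\lesssim B$ means $A\le CB$ with $C$ depending at most on $s$ and $p$, and $A\simeq B$ means $A\lesssim B\lesssim A$.
\item We write $e(t)=e^{2\pi it}$, $|t|_\T=\operatorname{dist}(t,\Z)$ and $\N=\{1,2,\dots\}$. The norm of $L^p(\T)$ in the variable $x$ is $\|\cdot\|_p$, and $1/p+1/p'=1$. Sums in $n$ run over $\N$ unless stated otherwise.
\item For real $M\ge1$,
\[
\psi_p(M)=
\begin{cases}
M^{1/2}, & p<4,\\
M^{1/2}(\log 2M)^{1/4}, & p=4,\\
M^{1-2/p}, & p>4,
\end{cases}
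\qquad\qquad
\kappa_p=
\begin{cases}
1/2, & p\le4,\\
1/p, & p>4.
\end{cases}
\]
Thus $\psi_p(M)=M^{2s_p^\star}$, except for the logarithm at $p=4$.
\item For $L\in\N$, the Fej\'er kernel is
\[
\Phi_L(t)=\sum_{|m|<L}\Big(1-\frac{|m|}L\Big)e(mt)=\frac{\sin^2(\pi Lt)}{L\sin^2(\pi t)} .
\]
These two formulas give $\|\Phi_L\|_1=1$, $\|\Phi_L\|_\infty=L$ and
\begin{equation}\label{Fejer}
0\le\Phi_L(t)\lesssim L\,(1+L|t|_\T)^{-2}.
\end{equation}
\end{itemize}

\section{Auxiliary results}\label{SecAux}

We control quadratic exponential sums of length $L\in\N$ by the counting function
\[
\nu_L(x)=\#\Big\{h\in\{0,1,\dots,L-1\}\ :\ |2hx|_\T\le\frac1{2L}\Big\},
\]
which takes values between $1$ and $L$.

\begin{lem}\label{LemNu}
For every $m\in\N$, the set $\{x\in\T:\nu_L(x)>m\}$ has measure at most $m^{-2}$.
\end{lem}

\begin{proof}
Let $\nu_L(x)>m$, and consider the integer pairs $(h,k)$ with $1\le h<L$ and $|2hx-k|\le1/(2L)$. Any two of them satisfy
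\[
|hk'-h'k|=|h(k'-2h'x)-h'(k-2hx)|<1,
\]
so they are proportional. Hence all are positive integer multiples of one primitive pair $(q,r)$. There are at least $m$ of them, so one is $(jq,jr)$ with $j\ge m$. This gives $q<L/m$ and $|2qx|_\T\le1/(2Lm)$. For each of the fewer than $L/m$ values of $q$, the last condition defines a set of measure $1/(Lm)$.
\end{proof}

We first estimate sums with a triangular cutoff.

\begin{lem}\label{LemTent}
Let $2\le p<\infty$, $c\in\Z$ and $L\in\N$. Then
\[
T_{c,L}(x)=\sum_{n\in\Z,\ |n-c|<L}\Big(1-\frac{|n-c|}L\Big)e(n^2x)
\qquad\text{satisfies}\qquad
\|T_{c,L}\|_p\lesssim\psi_p(L).
\]
\end{lem}

\begin{proof}
With $b_h=e((c+h)^2x)$, we have
\[
|T_{c,L}(x)|=\frac1L\Big|\sum_{m,h=0}^{L-1}e\big((c+h-m)^2x\big)\Big|
\le\frac1L\sum_{m=0}^{L-1}\Big|\sum_{h=0}^{L-1}b_h\,e(-2hmx)\Big| .
\]
Apply the Cauchy-Schwarz inequality, enlarge the sum in $m$ and expand the square:
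\begin{align*}
|T_{c,L}(x)|^2
&\le\frac2L\sum_{|m|<2L}\Big(1-\frac{|m|}{2L}\Big)\Big|\sum_{h=0}^{L-1}b_h\,e(-2hmx)\Big|^2\\
&=\frac2L\sum_{h,h'=0}^{L-1}b_h\overline{b_{h'}}\,\Phi_{2L}\big(2(h-h')x\big)
\le4\sum_{h=0}^{L-1}\Phi_{2L}(2hx).
\end{align*}
Divide $\T$ into the arcs $[j/(2L),(j+1)/(2L))$, $-L\le j<L$. Each arc contains $2hx$ for at most $\nu_L(x)$ values of $h$, because subtracting the smallest of these values from all of them gives integers counted by $\nu_L(x)$. On the $j$-th arc, $\Phi_{2L}\lesssim L(1+|j|)^{-2}$ by \eqref{Fejer}. Summing in $j$,
\[
|T_{c,L}(x)|^2\lesssim L\,\nu_L(x).
\]
By Lemma~\ref{LemNu},
\[
\|T_{c,L}\|_p^p
\lesssim L^{p/2}\Big(1+\sum_{m=1}^{L-1}\frac{(m+1)^{p/2}-m^{p/2}}{m^2}\Big)
\lesssim L^{p/2}\sum_{m=1}^Lm^{p/2-3}\simeq\psi_p(L)^p. \qedhere
\]
\end{proof}

A sharp cutoff is a combination of triangular ones, with at most two of each dyadic width. This gives the upper bound in Zalcwasser's theorem.

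\begin{prop}\label{PropK}
If $2\le p<\infty$ and $N\in\N$, then $\|K_N\|_p\lesssim\psi_p(N)$.
\end{prop}

\begin{proof}
Let $\chi$ be the indicator function of $[1,N]$, and let $\chi_L$ be its piecewise linear interpolant with nodes $L\Z$. Then $\chi_1=\chi$ on $\Z$, and $\chi_L=0$ if $L>N$. Thus $\chi=\sum_{L=2^j\le N}(\chi_L-\chi_{2L})$ on $\Z$, where $j\ge0$. The intervals $[c-L,c+L]$, with $c$ an odd multiple of $L$, tile $\R$, and on each of them
\[
(\chi_L-\chi_{2L})(n)=\lambda\Big(1-\frac{|n-c|}L\Big),
\qquad
\lambda=\chi(c)-\frac{\chi(c-L)+\chi(c+L)}2 .
\]
Here $|\lambda|\le1$, and $\lambda=0$ unless the interval contains $1/2$ or $N+1/2$. By Lemma~\ref{LemTent}, and since $\psi_p(L)/L^{1/2}$ is nondecreasing,
\[
\|K_N\|_p\lesssim\sum_{L=2^j\le N}\psi_p(L)\lesssim\psi_p(N). \qedhere
\]
\end{proof}

\section{Estimates on \texorpdfstring{$L^p$}{Lp} norms}\label{SecLp}

In this section, $2\le p<\infty$ and $M\ge1$ is a real number.

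\subsection{Upper bounds}

\begin{prop}\label{PropUpper}
If $s>s_p^\star$, the series \eqref{Rs} converges in $L^p$, and uniformly in $M'\le\infty$,
\begin{equation}\label{Tail}
\Big\|\sum_{M\le n<M'}\frac{e(n^2x)}{n^{2s}}\Big\|_p\lesssim M^{-2s}\psi_p(M).
\end{equation}
If $-\infty<s<s_p^\star$, then
\begin{equation}\label{Head}
\Big\|\sum_{n<M}\frac{e(n^2x)}{n^{2s}}\Big\|_p\lesssim M^{-2s}\psi_p(M).
\end{equation}
\end{prop}

\begin{proof}
Let $X\ge1$ and let $a\le b$ be integers in $[X/2,2X]$. With $K_0=0$,
\[
\sum_{n=a}^b\frac{e(n^2x)}{n^{2s}}
=\frac{K_b(x)}{b^{2s}}-\frac{K_{a-1}(x)}{a^{2s}}
+\sum_{n=a}^{b-1}\Big(\frac1{n^{2s}}-\frac1{(n+1)^{2s}}\Big)K_n(x).
\]
Since $n^{-2s}$ is monotone, Proposition~\ref{PropK} bounds the $L^p$ norm of this block by a constant times $X^{-2s}\psi_p(X)$. Add these bounds for $X=M,2M,4M,\dots$ in the first case, and for $X=M,M/2,M/4,\ldots\ge1$ in the second. Both sums are geometric, up to the logarithm when $p=4$, and are comparable to their first term. The right-hand side of \eqref{Tail} tends to $0$ as $M\to\infty$, which gives the convergence.
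\end{proof}

It remains to consider $s=s_p^\star$. The case $p=4$ below is the inequality of \cite{Vasilyev}.

\begin{prop}\label{PropCritical}
If $M\ge2$, then $f(x)=\sum_{n<M}n^{-2s_p^\star}e(n^2x)$ satisfies $\|f\|_p\lesssim(\log M)^{\kappa_p}$.
\end{prop}

\begin{proof}
\emph{Case $p>4$.} The coefficients are $n^{2/p-1}$. Let $q=(p+4)/2$, so that $q>4$ and $s_q^\star<s_p^\star$. For any real $m\ge1$, the terms with $n<m$ add up to at most $(p/2)\,m^{2/p}$ in modulus. By \eqref{Tail}, the sum of the other terms has $L^q$ norm $\lesssim m^{2/p-2/q}$. By Chebyshev's inequality,
\[
\big|\{|f|>p\,m^{2/p}\}\big|\lesssim m^{-2q/p}\big(m^{2/p-2/q}\big)^q=m^{-2}.
\]
That is, $|\{|f|>\lambda\}|\lesssim\lambda^{-p}$ for $\lambda\ge p$, and this is trivial for smaller $\lambda$. Since $|f|\le M$, we get $\|f\|_p^p\lesssim1+\int_1^Md\lambda/\lambda\lesssim\log M$.

\emph{Case $p\le4$.} The coefficients are $n^{-1/2}$, and by H\"older's inequality we may take $p=4$. Then
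\[
\|f\|_4^4=\sum_{\substack{a^2+b^2=c^2+d^2\\ 1\le a,b,c,d<M}}(abcd)^{-1/2}.
\]
The solutions with $\{a,b\}=\{c,d\}$ contribute $\lesssim(\log M)^2$. For the others, by symmetry we may assume $a>c\ge d>b$. Since $(a-c)(a+c)=(d-b)(d+b)$, taking $u=\gcd(a-c,d-b)$ we find $v,w,z\in\N$ such that
\[
a-c=uv,\qquad d-b=uz,\qquad a+c=zw,\qquad d+b=vw .
\]
These four numbers determine the solution, and $d\pm b<a+c$ gives $v<z$ and $u<w$. Moreover $4bd=v^2w^2-u^2z^2$, and $(ac)^{1/2}\simeq zw$ because $c^2<a^2<2c^2$. So these solutions contribute at most a constant times
\[
\sum_{z,w\le2M}\frac{\Sigma(z,w)}{zw},
\qquad\text{where}\quad
\Sigma(z,w)=\sum_{\substack{1\le v<z,\ 1\le u<w\\ vw\ne uz}}|v^2w^2-u^2z^2|^{-1/2},
\]
and it suffices to show that $\Sigma(z,w)\lesssim1$. As $\Sigma(z,w)=\Sigma(w,z)$, assume $z\le w$. For fixed $v$, the integers $vw-uz$ form a progression of step $z$ with fewer than $w$ terms. Its positive terms, in increasing order, are at least $1,z,2z,\dots$, and likewise for the moduli of its negative terms. Using $|v^2w^2-u^2z^2|\ge vw\,|vw-uz|$, we obtain
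\[
\Sigma(z,w)\le\sum_{v<z}\frac2{\sqrt{vw}}\Big(1+\sum_{j=1}^w\frac1{\sqrt{jz}}\Big)
\le\sum_{v<z}\frac6{\sqrt{vw}}\sqrt{\frac wz}\le12. \qedhere
\]
\end{proof}

\subsection{A lower bound}

The next proposition puts no condition on the signs or sizes of the coefficients with $n>9M$, which is why it applies to increments.

\begin{prop}\label{PropLower}
Let $A>0$ and let $f\in L^p(\T)$ have Fourier series $\sum_{n\ge1}\gamma_ne(n^2x)$. Assume that
\[
\gamma_n\ge0\quad\text{for }n\le9M,
\qquad\qquad
\gamma_n\ge A\quad\text{for }M\le n\le6M .
\]
Then $\|f\|_p\gtrsim A\,\psi_p(M)$.
\end{prop}

\begin{proof}
\emph{Case $p<4$.} By Parseval's identity, $\|f\|_p\ge\|f\|_2\ge AM^{1/2}$.

\emph{Case $p>4$.} Let $L=\lceil72M^2\rceil\le(9M)^2$. Since $\|\Phi_L\|_{p'}\le\|\Phi_L\|_1^{1/p'}\|\Phi_L\|_\infty^{1/p}=L^{1/p}$,
\[
L^{1/p}\|f\|_p\ge\int_\T f\,\Phi_L=\sum_{n^2<L}\Big(1-\frac{n^2}L\Big)\gamma_n\ge AM .
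\]

\emph{Case $p=4$.} The $k$-th Fourier coefficient of $f^2$ is $\sum_{a^2+b^2=k}\gamma_a\gamma_b$, and all its terms are nonnegative if $k\le72M^2$. Keeping only these $k$ in Parseval's identity gives $\|f\|_4^4\ge A^4E$, where $E$ is the number of integer solutions of $a^2+b^2=c^2+d^2$ in $[M,6M]^4$. Such solutions are given by
\[
(a,b,c,d)=(zw+uv,\ vw-uz,\ zw-uv,\ vw+uz)
\]
for all $u,v,w,z\in\N$ with
\[
z\le M,\qquad \frac z2\le v\le z,\qquad \gcd(v,z)=1,\qquad u\le\frac Mz,\qquad \frac{4M}z<w\le\frac{5M}z .
\]
They are distinct, because $(a-c)/(d-b)=v/z$ determines $v$ and $z$, and then $a\pm c$ determine $w$ and $u$. Given $z$, there are at least $M/(2z)$ choices for each of $u$ and $w$, and at least $\varphi(z)/2$ for $v$, where $\varphi$ is Euler's function. Therefore
\[
\frac E{M^2}\gtrsim\sum_{z\le M}\frac{\varphi(z)}{z^2}
\simeq\sum_{z\le M}\sum_{k\ge1}\frac{\varphi(z)}{(kz)^2}
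\ge\sum_{n\le M}\frac1{n^2}\sum_{z\mid n}\varphi(z)
=\sum_{n\le M}\frac1n\simeq\log2M. \qedhere
\]
\end{proof}

\begin{rmk}\label{RmkSmallp}
For $0<r<2$, H\"older's inequality gives $\|f\|_r\le\|f\|_2\le\|f\|_r^\theta\|f\|_3^{1-\theta}$ with $\theta=\theta(r)\in(0,1)$. Hence $\|f\|_2\simeq\|f\|_3$ implies $\|f\|_r\simeq\|f\|_2$. Since $s_p^\star$, $\psi_p$ and $\kappa_p$ are the same for all $p<4$, it is enough to prove Theorems~\ref{ThmHP} and \ref{ThmSF} below for $p\ge2$.
\end{rmk}

\section{High-pass filters}\label{SecHP}

\begin{thm}\label{ThmHP}
Let $0<p<\infty$, $s>s_p^\star$ and $N\ge1$. Then $\|(R_s)_{\ge N}\|_p\simeq N^{-s}\psi_p(\sqrt N)$.
\end{thm}

\begin{proof}
Let $p\ge2$ and $M=\sqrt N$, so that $(R_s)_{\ge N}(x)=\sum_{n\ge M}n^{-2s}e(n^2x)$. The upper bound is \eqref{Tail}. The lower bound is Proposition~\ref{PropLower} with $A=(6M)^{-2s}$.
\end{proof}

Dividing by the case $p=2$ gives $F_{R_s,p}(N)\simeq N^{-p/4}\psi_p(\sqrt N)^p$, which is Theorem~\ref{ThmF}.

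\begin{rmk}
The same proof shows that the block $\sum_{8^k\le n<8^{k+1}}n^{-2s}e(n^2x)$ has $L^p$ norm $\simeq64^{-ks}\psi_p(8^k)$. Its frequencies lie in $[64^k,64^{k+1})$, so for $s>1/2$ the Besov exponent of \cite[Section 7]{EV} is $\eta_s(p)=p(s-s_p^\star)$. If $s-1/2\le\alpha\le s-1/4$, then $\alpha p-\eta_s(p)+1$ attains its minimum at $p=4$, with value $4\alpha-4s+2$. This is Jaffard's spectrum of singularities of $R_s$ in that range \cite[Corollary 2]{Jaffard}, so we also recover the multifractal formalism proved in \cite{EV}.
\end{rmk}

\section{Structure functions}\label{SecSF}

\begin{thm}\label{ThmSF}
Let $0<p<\infty$ and $s>s_p^\star$. For small $\ell>0$,
\[
S_{R_s,p}(\ell)^{1/p}\simeq
\begin{cases}
\ell^s\,\psi_p(\ell^{-1/2}), & s<1+s_p^\star,\\
\ell\,(\log(\ell^{-1}))^{\kappa_p}, & s=1+s_p^\star,\\
\ell, & s>1+s_p^\star.
\end{cases}
\]
\end{thm}

Theorem~\ref{ThmG} follows on dividing by the case $p=2$. Indeed, $S_{R_s,2}(\ell)^{1/2}$ is comparable to $\ell^{s-1/4}$, to $\ell(\log(\ell^{-1}))^{1/2}$ or to $\ell$ according to whether $s<5/4$, $s=5/4$ or $s>5/4$. For $p\le4$, the threshold $1+s_p^\star$ is also $5/4$. For $p>4$, the threshold is $3/2-1/p\in(5/4,3/2)$, it equals $s$ exactly when $p=2/(3-2s)$, and below it $S_{R_s,p}(\ell)\simeq\ell^{ps+1-p/2}$.

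To prove Theorem~\ref{ThmSF}, let $p\ge2$ and put $M=\ell^{-1/2}/13$, with $\ell$ so small that $M\ge2$.

\subsection{Upper bounds}

Let $g(x)=\sum_{n<M}n^{-2s}e(n^2x)$. From $g(x+\ell)-g(x)=\int_0^\ell g'(x+t)\,dt$ we get $\|g(\cdot+\ell)-g\|_p\le\ell\,\|g'\|_p$. Together with \eqref{Tail}, this yields
\[
S_{R_s,p}(\ell)^{1/p}\le\ell\,\|g'\|_p+2\,\|R_s-g\|_p
\lesssim\ell\,\Big\|\sum_{n<M}\frac{e(n^2x)}{n^{2(s-1)}}\Big\|_p+\ell^s\psi_p(M).
\]
The last term is comparable to $\ell^{s-s_p^\star}$, times $(\log(\ell^{-1}))^{1/4}$ if $p=4$, so it satisfies the claimed bound in all three cases. The remaining norm is
\begin{itemize}
\item $\lesssim M^{2-2s}\psi_p(M)\simeq\ell^{s-1}\psi_p(\ell^{-1/2})$ if $s-1<s_p^\star$, by \eqref{Head};
\item $\lesssim(\log M)^{\kappa_p}$ if $s-1=s_p^\star$, by Proposition~\ref{PropCritical};
\item $\lesssim1$ if $s-1>s_p^\star$, by \eqref{Tail} for the range $1\le n<M$.
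\end{itemize}
This proves the upper bounds.

\subsection{Lower bounds}

We have $S_{R_s,p}(\ell)^{1/p}=2\|I\|_p$, where
\[
I(x)=\frac{R_s(x+\ell/2)-R_s(x-\ell/2)}{2i}=\sum_{n\ge1}\gamma_n\,e(n^2x),
\qquad
\gamma_n=\frac{\sin(\pi n^2\ell)}{n^{2s}} .
\]
If $n\le9M$, then $n^2\ell\le1/2$, and therefore
\begin{equation}\label{Positive}
\gamma_n\ge2\ell\,n^{2-2s}.
\end{equation}
\begin{itemize}
\item If $s<1+s_p^\star$, Proposition~\ref{PropLower} with $A\simeq\ell M^{2-2s}\simeq\ell^s$ gives $\|I\|_p\gtrsim\ell^s\psi_p(\ell^{-1/2})$.
\item If $s=1+s_p^\star$ and $p\le4$, then $s=5/4$ and $\|I\|_p^2\ge\|I\|_2^2\ge\ell^2\sum_{n\le M}1/n\simeq\ell^2\log(\ell^{-1})$.
\item In every case $\|I\|_p\ge\gamma_1\ge2\ell$, which is the claim when $s>1+s_p^\star$.
\end{itemize}
At this point Theorems 1 and 2 of \cite{EV} are proved in full. Only the improved lower bound for $p>4$ and $s=1+s_p^\star$ is left.

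\subsection{The sharp lower bound on the critical curve}

Let $p>4$ and $s=3/2-1/p$, so that $2-2s=2/p-1$. We test $I$ against Fej\'er kernels of all scales at once. Let $\mathcal L=\{4^j:j\in\N,\ 2^j\le M\}$, which has $\simeq\log M$ elements, and let $H=\sum_{L\in\mathcal L}L^{-1/p}\Phi_L$. By \eqref{Positive},
\[
\int_\T I\,H=\sum_{L\in\mathcal L}L^{-1/p}\sum_{n^2<L}\Big(1-\frac{n^2}L\Big)\gamma_n
\gtrsim\ell\sum_{L\in\mathcal L}L^{-1/p}\sum_{n\le\sqrt L/2}n^{2/p-1}\simeq\ell\log M .
\]
On the other hand, using \eqref{Fejer} and summing geometric series,
\[
0\le H(x)\lesssim\sum_{L\in\mathcal L}\frac{L^{1/p'}}{(1+L|x|_\T)^2}
\lesssim\min\big\{M^2,\ |x|_\T^{-1}\big\}^{1/p'},
\]
so $\|H\|_{p'}\lesssim(\log M)^{1/p'}$. By H\"older's inequality, $\|I\|_p\gtrsim\ell\,(\log M)^{1/p}$. This completes the proof of Theorem~\ref{ThmSF}, and hence of Theorem~\ref{ThmG}. \qed

\end{document}
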